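\documentclass[aps,prb,amsmath,amssymb]{revtex4}

\begin{document}
\title{Eigenfunction statistics across the center-of-band anomaly in the
Anderson model: arbitrary energy and correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moments $I_q$ of normalized eigenfunctions at the center-of-band anomaly of
the weakly disordered Anderson chain are known at one point: energy $E=0$ and
uncorrelated disorder. We obtain them for every energy in the anomalous window
and every ratio $\kappa>0$ of forward to backward scattering, as a geometrically
convergent series of quadratures. Two limits are evaluated explicitly. In the
wings of the anomaly $I_q$ has an expansion to all orders in $1/E^2$, with
relative corrections rational in $q$. For $\kappa\to0$ the moments and the
intensity distribution are integrals of elementary functions throughout the
window, and the eigenfunctions acquire two parametrically different lengths.
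\end{abstract}
\maketitle

--{\it Introduction.} Arbitrarily weak disorder localizes the states of a
one-dimensional chain \cite{Anderson,Ber}, and as a rule a single length then
governs their statistics. The best known exception occurs in the tight-binding
model
\begin{equation}\label{model}
\psi_{n+1}+\psi_{n-1}+\varepsilon_n\psi_n=E\psi_n .
\end{equation}
We take $\varepsilon_n$ to be a stationary Gaussian sequence with zero mean,
short-range correlations and spectral density
$S(k)=\sum_m\langle\varepsilon_0\varepsilon_m\rangle e^{ikm}$. Near the band
center the relevant parameters are
\begin{equation}\label{par}
\ell=\frac{8}{S(\pi)},\qquad \omega=E\ell,\qquad \kappa=\frac{S(0)}{S(\pi)}>0 .
\end{equation}
Uncorrelated disorder has $\kappa=1$. Outside the window $|\omega|\sim1$ the
Lyapunov exponent is $\gamma=1/\ell$. The moments
$I_q=\langle\sum_n|\psi_n|^{2q}\rangle$ of normalized eigenfunctions then have
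the standard value $\Gamma(q)\ell^{1-q}$ \cite{Mirlin}. We measure the anomaly by
\begin{equation}
R_q(\omega,\kappa)=\frac{I_q}{\Gamma(q)\,\ell^{1-q}},\qquad q>1 .
\end{equation}

Quantities that depend only on the phase of the wave function are well
understood. The anomalies of $\gamma$ and of the density of states were found in
Refs.~\cite{KW,DG}, and that of the conductance in Ref.~\cite{ST}. The theory has
been extended to correlated potentials \cite{TS,THI} and to general products of
random $2\times2$ matrices close to unity \cite{CLTT}. At $\kappa\to0$ it
connects with the chiral singularity of Dyson's chain \cite{Dyson,TS}.

Much less is known about normalized eigenfunctions, for which the amplitude has
to be followed together with the phase. Kravtsov and Yudson \cite{KY,KYAnn}
separated the variables in the corresponding two-dimensional equation at
$\omega=0$, $\kappa=1$, and expressed $R_q(0,1)$ in quadratures. They later found
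the tails of the intensity distribution at the same point \cite{KYtail}. In the
mathematical literature an eigenfunction is represented by two random solutions
glued together \cite{Ducatez,DL}, and the white-noise Dirac operator has been
studied in Ref.~\cite{DLDirac}. We know of no evaluation of the anomalous moments
at $\omega\neq0$ or $\kappa\neq1$, where the separation of variables of
Ref.~\cite{KY} no longer applies.

This leaves two physical questions open. One is how one-parameter scaling is
restored as the energy leaves the band center. The other is whether the two-scale
eigenfunction proposed in Ref.~\cite{KY}, a narrow peak with much longer tails,
can occur with a parametrically large ratio of the scales.

In this Letter we determine $R_q(\omega,\kappa)$ for all $\omega$ and
$\kappa>0$, Eqs.~(\ref{mom}) and (\ref{series}), and answer both questions by the
explicit formulas (\ref{wings}) and (\ref{chiral}). As in Ref.~\cite{KY}, the
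starting point is the weak-disorder limit of an infinite chain, taken here at
fixed $\omega$ and $\kappa$. Lattice corrections to that limit are not estimated.
All subsequent expansions and limits are justified below.

--{\it Generating function and moments at finite energy.} Put
$x=(-1)^m\psi_{2m}$, $y=(-1)^m\psi_{2m+1}$ and $x+iy=\sqrt u\,e^{i\phi}$. By
Eq.~(\ref{model}), an odd site adds $-(E-\varepsilon_n)y$ to $x$, and an even
site adds $(E-\varepsilon_n)x$ to $y$. Thus site $n$ moves the point $(x,y)$
along the vector field
$\frac12(E-\varepsilon_n)\hat F-\frac12(-1)^n\varepsilon_n\hat B$, where
\begin{equation}
\hat F=x\partial_y-y\partial_x=\partial_\phi,\qquad
\hat B=x\partial_y+y\partial_x=\cos2\phi\,\partial_\phi+2\sin2\phi\,u\partial_u
\end{equation}
describe forward and backward scattering. Both fields preserve $dx\,dy$. At weak
disorder $\varepsilon_n$ and $(-1)^n\varepsilon_n$ act as independent white
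noises of strengths $S(0)$ and $S(\pi)$. In the coordinate $t=2n/\ell$ the point
then diffuses with the generator
\begin{equation}\label{gen}
\hat{\cal L}=\tfrac12\hat B^2+\tfrac\kappa2\hat F^2+\tfrac\omega4\hat F ,
\end{equation}
and the norm becomes $\sum_n\psi_n^2=(\ell/4)\int u\,dt$.

Consider the two solutions that decay to the left and to the right of the
observation point $t=0$. Let $\phi_{L,R}$ be their phases at this point, and let
$\tau_{L,R}$ be the integrals of $u(t)/u(0)$ over the respective half-lines. The
left and right variables are independent. An eigenvalue occurs when
$\phi_L=\phi_R$, and then $\psi^2=(4/\ell)\cos^2\phi/\tau$ with
$\tau=\tau_L+\tau_R$. The Wronskian identity gives
$|\partial_E(\phi_L-\phi_R)|\propto\tau$. Therefore
\begin{equation}\label{glue}
I_q=\Big(\frac4\ell\Big)^{q-1}
\frac{\langle\delta(\phi_L-\phi_R)\,|\cos\phi_R|^{2q}\,\tau^{1-q}\rangle}
{\langle\delta(\phi_L-\phi_R)\cos^2\phi_R\rangle}.
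\end{equation}

Define the generating function (GF)
$\Phi_\omega=u^{-1}\langle\delta(\phi-\phi_R)e^{-u\tau_R}\rangle$. The GF of
Refs.~\cite{KY,KYAnn} is $u\Phi$. The function $\Phi_\omega$ is the density in
the $(x,y)$ plane of right solutions, with amplitudes distributed as $du/u$ and
weighted by $\exp(-\int_0^\infty u\,dt)$. Stationarity and the Feynman--Kac
formula give
\begin{equation}\label{eq}
\hat{\cal A}\,\Phi_\omega=0\quad(u>0),\qquad \hat{\cal A}=u-\hat{\cal L}.
\end{equation}
By definition $0\le u\Phi_\omega\le P_\omega(\phi)$, where $P_\omega$ is the
phase distribution. Moreover, $u\Phi_\omega\to P_\omega$ at $u\to0$ and
$u\Phi_\omega\to0$ at $u\to\infty$. Both functions have period $\pi/2$ in $\phi$.
The left solution gives $\Phi_{-\omega}(u,\phi)=\Phi_\omega(u,-\phi)$. Inserting
$\Gamma(q-1)\tau^{1-q}=\int_0^\infty u^{q-2}e^{-u\tau}du$ in Eq.~(\ref{glue}), we
obtain the bilinear formula of Ref.~\cite{KYAnn} in the form
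\begin{equation}\label{mom}
R_q=\frac{4^q}{\Gamma(q)\Gamma(q-1)}\;
\frac{\int|x|^{2q}\,\Phi_\omega\Phi_{-\omega}\,dx\,dy}
{\int_0^{2\pi}P_\omega P_{-\omega}\,d\phi}.
\end{equation}
It is even in $\omega$ and does not depend on the normalization of $P$.

--{\it Phase distribution and boundary conditions.} The function $P$ obeys
$\hat{\cal L}(P/u)=0$. Since $\hat B(P/u)=(P\cos2\phi)'/u$, one integration gives
the known first-order equation \cite{DG,TS,THI}
\begin{equation}\label{phase}
\partial_vQ+\frac\omega2Q=c\sqrt a,\qquad
Q=\sqrt a\,P,\quad a=\kappa+\cos^22\phi,\quad dv=\frac{d\phi}{a},
\end{equation}
with a constant $c$. Its periodic solution is $Q={\rm const}$ at $\omega=0$, and
\begin{equation}\label{Q}
Q(v)=c\int_0^\infty e^{-\omega v'/2}\sqrt{a(v-v')}\,dv'
\end{equation}
at $\omega>0$. The drift of $\ln u$ gives
$\gamma\ell=2\int P\cos^22\phi\,d\phi/\int P\,d\phi$.

We shall use the following comparison principle. Let $U$ be smooth at $u>0$ with
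$\hat{\cal A}U\le0$. Suppose that the integral of $U_+=\max(U,0)$ over the
annulus $\delta<\sqrt u<2\delta$ tends to zero both at $\delta\to0$ and at
$\delta\to\infty$. Then $U\le0$.

Indeed, approximating $U_+$ by convex functions of $U$ gives Kato's inequality
$uU_+\le\hat{\cal L}U_+$. Integrate it against a radial cutoff that varies only
in one small and one large annulus. As $\hat{\cal L}$ is scale invariant, its
action on the cutoff is bounded independently of the radii. Hence
$\int uU_+\,dx\,dy=0$. The same argument works in a subdomain if $U<0$ on its
boundary.

Solutions of Eq.~(\ref{eq}) are smooth, because $\hat B$, $\hat F$ and their
commutator span the plane at every $u>0$ \cite{Hormander}. Applying the principle
to the difference of two solutions shows that $P$ determines $\Phi$ uniquely.

To construct $\Phi$ we remove its singularity at the origin:
\begin{equation}\label{split}
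\Phi=\frac{e^{-u}}{u}P+\Psi,\qquad \hat{\cal A}\Psi=f,\qquad
f=-e^{-u}\big[(3-2u\sin^22\phi)P+2\sin2\phi\,(P\cos2\phi)'\big].
\end{equation}
The source $f$ is bounded and decays exponentially. A solution with $\Psi$ and
$\sqrt u\,\Psi$ square integrable meets both conditions on the annuli, so it
yields the required GF.

--{\it Green function and the solution at arbitrary energy.} At $\omega=0$,
$\kappa=1$ the operator $\hat{\cal A}$ becomes
\begin{equation}
\hat{\cal A}_0=y^2\hat h_x+x^2\hat h_y,\qquad \hat h_x=1-\partial_x^2 .
\end{equation}
The variables $x^2$ and $y^2$ are those of Ref.~\cite{KY}, where one zero mode
was found. We need the whole inverse $\hat G=\hat{\cal A}_0^{-1}$.

Let $\|\cdot\|$ be the norm of $L^2(dx\,dy)$, and introduce the energy norm
\begin{equation}
\|\Psi\|_0^2=\langle\Psi,\hat{\cal A}_0\Psi\rangle
=\tfrac12\|\hat B\Psi\|^2+\tfrac12\|\hat F\Psi\|^2+\|\sqrt u\,\Psi\|^2 .
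\end{equation}
Multiply the identity $1=\hat B\sin2\phi-\frac14\hat F\sin4\phi$ by $\Psi^2$ and
integrate by parts. This gives
\begin{equation}\label{gap}
\|\Psi\|\le2\|\hat B\Psi\|+\tfrac12\|\hat F\Psi\|\le3\|\Psi\|_0 ,
\end{equation}
so $\hat G$ is bounded.

With $\hat T_x=\hat h_x^{-1/2}x^2\hat h_x^{-1/2}$ one has
$\hat{\cal A}_0=(\hat h_x\hat h_y)^{1/2}(\hat T_x+\hat T_y)(\hat h_x\hat h_y)^{1/2}$.
The operators $\hat T_x$ and $\hat T_y$ are positive and commute. As in the
standard solution of Sylvester's equation \cite{Rosenblum}, their sum is inverted
by the scalar identity
\[
\frac1{T_x+T_y}=\int_{-\infty}^\infty\frac{d\mu}{2\pi}\,
\frac1{(1+i\mu T_x)(1-i\mu T_y)} .
\]
The integral over $|\mu|<M$ increases monotonically with $M$, so the spectral
theorem applies. We obtain
\begin{equation}\label{Green}
G(x,y;x',y')=\int_{-\infty}^\infty\frac{d\mu}{2\pi}\,
{\cal G}_\mu(x,x')\,{\cal G}_{-\mu}(y,y'),
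\end{equation}
where ${\cal G}_\mu$ is the kernel of $(1-\partial_x^2+i\mu x^2)^{-1}$. In terms
of parabolic cylinder functions,
\begin{equation}
{\cal G}_\mu(x,x')=\frac{\Gamma(-\nu)}{2\sqrt{\pi\Omega}}\,
D_\nu\big(\sqrt{2\Omega}\,x_>\big)\,D_\nu\big(-\sqrt{2\Omega}\,x_<\big),\qquad
\Omega=\sqrt{i\mu},\quad \nu=-\frac12-\frac1{2\Omega},
\end{equation}
with ${\rm Re}\,\Omega>0$. Up to a constant, $uG(x,y;0,0)$ is the Whittaker
integral of Ref.~\cite{KY}, whose integration variable is $1/(4\sqrt\mu)$.

For general $\omega$ and $\kappa$,
\begin{equation}
\hat G\hat{\cal A}=1+\hat G\Big(\frac{1-\kappa}2\hat F^2-\frac\omega4\hat F\Big).
\end{equation}
The perturbation contains only $\hat F$, which the energy norm controls. In that
norm the symmetric part of $\hat G\hat{\cal A}$ lies between $\min(1,\kappa)$ and
$\max(1,\kappa)$. Functions of period $\pi/2$ contain only the harmonics
$e^{4ij\phi}$, so
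$|\langle\Psi_1,\hat F\Psi_2\rangle|\le\frac14\|\hat F\Psi_1\|\,\|\hat F\Psi_2\|$.
The antisymmetric part therefore has norm at most $|\omega|/8$. Set
\begin{equation}
m_-=\min(1,\kappa),\qquad m_+=\max(1,\kappa)+\frac{|\omega|}8,\qquad
\alpha=\frac{m_-}{m_+^2},\qquad \theta=\sqrt{1-\frac{m_-^2}{m_+^2}}<1 .
\end{equation}
The usual contraction estimate for a coercive operator gives
$\|1-\alpha\hat G\hat{\cal A}\|_0^2\le1-2\alpha m_-+\alpha^2m_+^2=\theta^2$.
Consequently
\begin{equation}\label{series}
\Phi_\omega=\frac{e^{-u}}uP_\omega+\alpha\sum_{n=0}^\infty
\Big[1-\alpha-\alpha\hat G\Big(\frac{1-\kappa}2\partial_\phi^2
-\frac\omega4\partial_\phi\Big)\Big]^n\hat Gf .
\end{equation}

Equation~(\ref{series}) is our general solution. Every term is a quadrature of
the explicit functions (\ref{Q}), (\ref{split}) and (\ref{Green}), and neither
$\omega$ nor $\kappa-1$ needs to be small. At $\omega=0$, $\kappa=1$ only the
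term $n=0$ survives, and by uniqueness we recover the solution of
Ref.~\cite{KY}.

For the moments we need convergence with a weight $w=(u_0+u)^N$, $N\ge q/2$. This
weight commutes with $\hat F$, and $|\hat Bw|/w\le N\sqrt{u/u_0}$. Conjugation by
$w$ thus changes the form of $\hat{\cal A}_0$ by a relative amount
$O(N/\sqrt{u_0})$. For large $u_0$ the series converges in the norm
$\|w\Psi\|_0$ with any ratio $\theta'>\theta$. The numerator of Eq.~(\ref{mom})
is continuous in this norm. Keeping $n$ terms of Eq.~(\ref{series}) therefore
gives $R_q$ with an error $O(\theta'^{\,n})$.

Two consequences will be used below. First, $\omega$ drops out of
$\langle w^2\Psi,\hat{\cal A}\Psi\rangle$, which is at least
$(m_--N^2/2u_0)\|w\Psi\|_0^2$. Together with Eq.~(\ref{gap}) this gives, for
large $u_0$,
\begin{equation}\label{uniform}
\|w\Psi\|\le C\,\|w\hat{\cal A}\Psi\|,\qquad C\ \text{independent of }\omega .
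\end{equation}
Second, integrating Eq.~(\ref{split}) over the plane gives
$\int u\Psi\,dx\,dy=\int f\,dx\,dy$. This is the sum rule
\begin{equation}\label{sum}
\int u\,\Phi\,dx\,dy=\int_0^{2\pi}P\cos^22\phi\,d\phi .
\end{equation}

The ratio $\theta$ approaches unity at $|\omega|\to\infty$ and at $\kappa\to0$.
We now show that in these two limits the moments can be found explicitly.

--{\it Moments in the wings of the anomaly.} Let $\omega\to+\infty$ at fixed
$\kappa$ and $q$. We look for the GF in the form
\begin{equation}\label{Mellin}
\Phi=\sum_je^{4ij\phi}\int\frac{ds}{2\pi i}\,
\Gamma(s)\Gamma(s+1)\,b_j(s)\,u^{-s-1},
\end{equation}
with a vertical contour at ${\rm Re}\,s>0$. In the variable $\zeta=x+iy$ one has
$\hat B=i(\bar\zeta\partial_\zeta-\zeta\partial_{\bar\zeta})$, and multiplication
by $u$ shifts $s$ by one. Equation~(\ref{eq}) becomes
\begin{equation}\label{rec}
\big[i\omega j-gj^2-s(s+1)\Delta\big]b_j=
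\tfrac12(s+2j-1)(s+2j)\,b_{j-1}+\tfrac12(s-2j-1)(s-2j)\,b_{j+1},
\end{equation}
where $g=4+8\kappa$ and $\Delta b(s)=b(s+1)-b(s)$. The leading solution
$b_j=\delta_{j0}$ is the standard GF, $2K_1(2\sqrt u)/\sqrt u$.

At every order in $1/\omega$, Eq.~(\ref{rec}) has a solution that is polynomial
in $s$ and involves finitely many $j$. To see this, note that for $j\neq0$ it
gives each order of $b_j$ from the preceding order, upon division by $ij$. At
$s=-1$ the coefficients of $b_0$ in the equations with $j=\pm1$ vanish. By
induction, $b_j(-1)=0$ for all $j\ne0$. The remaining equation,
\[
\Delta b_0=-\frac{s-1}{2(s+1)}\,(b_1+b_{-1}),
\]
therefore has a polynomial right-hand side. It has a unique polynomial solution
with $b_0(0)=1$.

Write $e_k=(s+1)_k$, where $(s)_k=s(s+1)\cdots(s+k-1)$. Using
$(s+1)\Delta e_k=ke_k$ and $se_k=e_{k+1}-(k+1)e_k$, we find to second order
\begin{align}
b_0&=1+\frac1{\omega^2}\Big[\frac{e_4}4+\frac{g-16}6\,e_3+(6-g)e_2+g-2\Big],
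\nonumber\\
b_{\pm1}&=\mp\frac{ie_2}{2\omega}
-\frac1{\omega^2}\Big[e_3+\Big(\frac g2-3\Big)e_2\Big],\qquad
b_{\pm2}=-\frac{e_4}{8\omega^2}.\label{b}
\end{align}

This formal solution approximates the true GF to all orders. Let $\Phi^{[n]}$ be
the expansion cut after $\omega^{-n}$, and split it into $P^{[n]}$ and
$\Psi^{[n]}$ as in Eq.~(\ref{split}). Its terms are multiples of
$e^{4ij\phi}u^{(k-1)/2}K_{k+1}(2\sqrt u)$. Hence $\Psi^{[n]}$ and its
$\hat B$ and $\hat F$ derivatives are at most logarithmic at the origin and decay
faster than any power. By construction, $\hat{\cal A}\Phi^{[n]}$ is $\omega^{-n}$
times a fixed function of the same kind as the terms of $\Phi^{[n]}$.

The $1/u$ part of this residual shows that $P^{[n]}$ obeys Eq.~(\ref{phase}) up
to $O(\omega^{-n})$. Normalize $P$ to unit mean, like $P^{[n]}$, and solve for
the difference with the kernel of Eq.~(\ref{Q}). Then $P-P^{[n]}$ and its
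derivative are $O(\omega^{-n})$. The source $f$ depends only on $P$ and $P'$, so
the regular part of the residual gives
$\|w\hat{\cal A}(\Psi-\Psi^{[n]})\|=O(\omega^{-n})$. By Eq.~(\ref{uniform}),
replacing $\Phi$ by $\Phi^{[n]}$ changes $R_q$ by $O(\omega^{-n})$. Here $n$ is
arbitrary.

The integrals in Eq.~(\ref{mom}) can now be done. Order by order,
\begin{equation}\label{allorders}
R_q=\frac{\sum_{j,j'}c_{j-j'}\,\overline{b_j(s)\,b_{j'}(q-1-s)}}
{\sum_jb_j(0)^2},\qquad
c_j=\frac{\Gamma(q+1)^2}{\Gamma(q+1+2j)\,\Gamma(q+1-2j)} .
\end{equation}
The $c_j$ are the normalized Fourier coefficients of $|\cos\phi|^{2q}$. The bar
denotes the normalized integral with the weight
$\Gamma(s)\Gamma(s+1)\Gamma(q-1-s)\Gamma(q-s)$ along a vertical line in
$0<{\rm Re}\,s<q-1$. Barnes' first lemma \cite{Barnes},
\[
\int\frac{ds}{2\pi i}\,\Gamma(a_1+s)\Gamma(a_2+s)\Gamma(a_3-s)\Gamma(a_4-s)
=\frac{\Gamma(a_1+a_3)\Gamma(a_1+a_4)\Gamma(a_2+a_3)\Gamma(a_2+a_4)}
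{\Gamma(a_1+a_2+a_3+a_4)},
\]
gives
\begin{equation}
M_{kl}\equiv\overline{e_k(s)\,e_l(q-1-s)}=\frac{(q)_k(q)_l(q+1)_{k+l}}{(2q)_{k+l}} .
\end{equation}
Thus $R_q$ has a complete asymptotic expansion in $\omega^{-2}$. Each coefficient
is rational in $q$, polynomial in $\kappa$, and is produced by finitely many
steps of Eq.~(\ref{rec}).

By Eq.~(\ref{b}), the denominator in Eq.~(\ref{allorders}) is $1-2\omega^{-2}$,
and the coefficient of $\omega^{-2}$ in $R_q$ is
\[
\tfrac12(1-c_2)(M_{40}-M_{22})+\Big(\frac{g-16}3-4c_1\Big)M_{30}
+2(6-g)(1+c_1)M_{20}+2g-2 .
\]
The first term equals $2(q^2+q+3)$. In the others,
\[
c_1=\frac{q(q-1)}{(q+1)(q+2)},\qquad
M_{20}=\frac{(q+1)^2(q+2)}{2(2q+1)},\qquad
M_{30}=\frac{(q+1)(q+2)^2(q+3)}{4(2q+1)} .
\]
Collecting terms, we arrive at
\begin{equation}\label{wings}
R_q=1-\frac{2(q-1)}{3(2q+1)}\,
\frac{3(q^3+3q^2+8q+2)-\kappa\,(q^3-15q^2-40q-12)}{\omega^2}+O(\omega^{-4}).
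\end{equation}
For the uncorrelated Anderson model this reads
\begin{equation}\label{wings1}
R_q=1-\frac{4(q-1)(q^3+12q^2+32q+9)}{3(2q+1)\,(E\ell)^2}
+O\big((E\ell)^{-4}\big).
\end{equation}

The values $b_{\pm1}(0)$ give $\gamma\ell=1-g/\omega^2+O(\omega^{-4})$. As a
check, Eq.~(\ref{wings}) continued to $q=0$ equals $1/(\gamma\ell)$ to this
order, as expected when small intensities come from exponential tails
\cite{KYtail}.

A mere change of the localization length would give a correction proportional to
$q-1$. Equation~(\ref{wings}) does not have this form for any $\kappa$, so
one-parameter scaling is restored only as $E^{-2}$. At $\kappa=1$ the relative
correction to $1/I_2$ is $172/(5\omega^2)$, while that to $1/\gamma$ is
$12/\omega^2$. For $\kappa\le3$ every moment is suppressed far in the wings. For
$\kappa>3$ the high moments are enhanced there.

--{\it Moments at weak forward scattering.} Now let $\kappa\to0$ at fixed
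\begin{equation}
\lambda=\frac{\omega}{4\sqrt\kappa},\qquad z=\frac{\pi\lambda}2 .
\end{equation}

We begin with the phase. Set $Q=1$ and $v=0$ at $\phi=\pi/4$. Over the period
$\pi/4<\phi<3\pi/4$ the variable $v$ grows by
$V=\pi/(2\sqrt{\kappa(1+\kappa)})$, and $\omega V/2\to2z$.
Equation~(\ref{phase}) gives
\[
e^{\omega v/2}Q=1+(e^{\omega V/2}-1)\,\Theta(\phi),
\]
where $\Theta$ is the fraction of $\int e^{\omega v/2}d\phi/\sqrt a$ accumulated
up to $\phi$. In particular, $Q$ is bounded uniformly in $\kappa$.

The measure $dv$ concentrates, in equal parts, within $O(\sqrt\kappa)$ of the two
ends of the period. Between them $e^{\omega v/2}\to e^z$. The measure
$d\phi/\sqrt a$ has mass $\simeq\frac12\ln(1/\kappa)$. A vanishing fraction of it
lies in the end regions, and one half lies on each side of any fixed inner point.
Hence $Q_\omega Q_{-\omega}\to1$ in the end regions, and $Q\to\cosh z$ at inner
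points. The mean of $Q$ with respect to $d\phi/\sqrt a$ also tends to $\cosh z$.
It follows that
\begin{equation}\label{phaselim}
\int_0^{2\pi}P_\omega P_{-\omega}\,d\phi\simeq\frac{2\pi}{\sqrt\kappa},\qquad
\int_0^{2\pi}P\cos^22\phi\,d\phi\to4\cosh z,\qquad
\gamma\ell\simeq\frac4{\ln(1/\kappa)} .
\end{equation}
A logarithmic growth of $1/\gamma$ near this limit was found in Ref.~\cite{TS}.

Next we bound the GF. Introduce
\[
X=\frac{x+y}{\sqrt2},\quad Y=\frac{y-x}{\sqrt2},\quad
p=\frac{XY}{\sqrt\kappa},\quad \rho=\sqrt{u^2+4p^2},\quad
\tilde\Phi=\sqrt\kappa\,\Phi .
\]
Since $u\sqrt a=\sqrt\kappa\,\rho$, the bound $\Phi\le P/u$ means
$\tilde\Phi\le C/\rho$. With $d=X^2-Y^2$ one has
\[
\hat B\rho^2=4ud,\quad \hat B^2\rho^2=8(u^2+d^2),\quad
\sqrt\kappa\,\hat F\rho^2=8pd,\quad \kappa\hat F^2\rho^2=8d^2-32\kappa p^2 .
\]
Because $|d|\le u\le\rho$ and $4\kappa p^2\le u^2$, these give
$|\hat{\cal L}\rho^{-n}|\le C_n\,u\rho^{-n-1}$. Thus
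$\hat{\cal A}\rho^{-n}\ge0$ for $\rho>C_n$. The comparison principle in that
region yields
\begin{equation}\label{bound}
0\le\tilde\Phi\le\frac{C_n'}{\rho\,(1+\rho)^n}
\end{equation}
for every $n$, with constants independent of $\kappa$.

By the rotation symmetry it suffices to consider the sector $X>|Y|$. In the
coordinates $(X,p)$ this sector exhausts the half-plane $X>0$, and
\[
\hat B=X\partial_X,\quad
\sqrt\kappa\,\hat F=\Big(X^2-\frac{\kappa p^2}{X^2}\Big)\partial_p
-\frac{\kappa p}X\partial_X,\quad
u=X^2+\frac{\kappa p^2}{X^2},\quad dx\,dy=\sqrt\kappa\,\frac{dX\,dp}X .
\]
On compact subsets of the half-plane Eq.~(\ref{eq}) is uniformly elliptic. Any
sequence $\kappa\to0$ therefore has a subsequence along which $\tilde\Phi$
converges locally uniformly. The limit $\Phi_*$ obeys Eq.~(\ref{bound}) with
$\rho=\sqrt{X^4+4p^2}$, and solves
\begin{equation}
\big[\tfrac12(X\partial_X)^2+\tfrac12X^4\partial_p^2+\lambda X^2\partial_p
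-X^2\big]\Phi_*=0 .
\end{equation}
In the sector $u\le2X^2$. Hence Eq.~(\ref{bound}) provides integrable majorants
for the integrals in Eqs.~(\ref{mom}) and (\ref{sum}), and we may pass to the
limit in both.

After a Fourier transformation in $p$ and division by $X^2$, this is the radial
equation of a two-dimensional oscillator. Its solution that decays at large $X$
is given by Mehler's kernel:
\begin{equation}\label{Mehler}
\int e^{-ikp}\Phi_*\,dp=C(k)\,W(k,X),\qquad
W=\int_0^\infty d\tau\,e^{-(1-i\lambda k)\tau}\,\frac{k}{\sinh k\tau}\,
\exp\Big(-\frac{kX^2}2\coth k\tau\Big).
\end{equation}
At $X\to0$ one has $W\simeq-2\ln X$ for every $k$. On the other hand,
Eq.~(\ref{bound}) shows that $\int|e^{-ikp}-1|\,\Phi_*\,dp$ stays bounded. This
forces $C(k)=C(0)$.

The sum rule fixes the remaining constant. Since
$\int_0^\infty W(0,X)\,X\,dX=1$, the four sectors contribute $4C(0)$ to the
left-hand side of Eq.~(\ref{sum}). By Eq.~(\ref{phaselim}), $C(0)=\cosh z$. The
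limit is thus unique, and the whole family $\tilde\Phi$ converges to it.

In Eq.~(\ref{mom}) we have $x^2\to X^2/2$ in each sector. Parseval's formula and
the invariance of $W$ under $(k,\lambda)\to(-k,-\lambda)$ give
\[
R_q\to\frac{2^q\cosh^2z}{\pi^2\,\Gamma(q)\Gamma(q-1)}
\int_{-\infty}^\infty dk\int_0^\infty X^{2q-1}W(k,X)^2\,dX .
\]
Write $W^2$ as an integral over $\tau_1=T\sigma$ and $\tau_2=T(1-\sigma)$. The
Gaussian integral over $X$ gives
\[
2^{q-1}\Gamma(q)
\Big(\frac{\sinh k\tau_1\,\sinh k\tau_2}{k\sinh kT}\Big)^q .
\]
After rescaling $k\to k/T$, the integral over $T$ is
$\int T^{q-2}e^{-T}dT=\Gamma(q-1)$. The result is
\begin{equation}\label{chiral}
\lim_{\kappa\to0}R_q=\frac{2\cosh^2z}{\pi^2}\int_{-\infty}^\infty dk\,
\frac{k\cos\lambda k}{\sinh k}\int_0^1\eta^{\,q-1}\,d\sigma,\qquad
\eta=\frac{4\sinh k\sigma\,\sinh k(1-\sigma)}{k\sinh k}.
\end{equation}

Equation~(\ref{chiral}) gives all moments at all energies on the scale
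$E\sim\sqrt\kappa/\ell$. At $q=1$ its right-hand side equals unity, because
\begin{equation}\label{FT}
\int_{-\infty}^\infty\frac{k\cos\lambda k}{\sinh k}\,dk=\frac{\pi^2}{2\cosh^2z}.
\end{equation}
This is an independent check of the constant $C(0)$. The $k=0$ part of
Eq.~(\ref{Mehler}) is the Liouville quantum mechanics used for the zero mode of
the random-mass Dirac equation \cite{Shelton,BF}. The integral over $k$ brings in
the forward scattering and the energy dependence.

For $q=2$ the inverse participation ratio is elementary. Indeed,
\[
\frac{k}{\sinh k}\int_0^1\eta\,d\sigma=-\frac2k\,\frac{d}{dk}\,\frac{k}{\sinh k}.
\]
The Fourier transform of this function vanishes at $\lambda\to\infty$, and its
derivative in $\lambda$ is $-2\lambda$ times Eq.~(\ref{FT}). Therefore
\begin{equation}\label{IPR}
\lim_{\kappa\to0}\ell I_2=\frac8{\pi^2}\cosh^2z\,\big[\ln(2\cosh z)-z\tanh z\big],
\qquad z=\frac{\pi E\ell}{8\sqrt\kappa}.
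\end{equation}
It equals $8\ln2/\pi^2$ at the band center and grows as $4|z|/\pi^2$ at large
$|z|$.

Finally, consider the distribution of the intensity $\xi=\ell\psi_n^2$, with each
site weighted by $\psi_n^2$. Its moment of order $q-1$ is $\Gamma(q)R_q$, and
outside the anomaly the distribution is $e^{-\xi}$. Since $0\le\eta\le1$, the
limiting moments are $O(\Gamma(q))$ and determine the distribution uniquely. It
therefore converges to
\begin{equation}\label{dist}
{\cal P}(\xi)=\frac{2\cosh^2z}{\pi^2}\int_{-\infty}^\infty dk\,
\frac{k\cos\lambda k}{\sinh k}\int_0^1\frac{d\sigma}{\eta}\,e^{-\xi/\eta}.
\end{equation}
This distribution is normalized, so the entire norm of the state stays at
intensities of order $1/\ell$. Yet by Eq.~(\ref{phaselim}) the tails decay on the
length $1/\gamma\simeq(\ell/4)\ln(1/\kappa)$. The ratio $I_2/\gamma$, which is
unity under one-parameter scaling, diverges. Two widely separated lengths of the
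kind proposed in Ref.~\cite{KY} do occur when forward scattering is weak, and the
narrow peak then carries all of the weight.

In conclusion, the eigenfunction moments of the weakly disordered Anderson chain
are given throughout the center-of-band anomaly, and for any $\kappa>0$, by
Eqs.~(\ref{mom}) and (\ref{series}). The solution of Ref.~\cite{KY} is the case
in which the series stops at its first term. At intermediate $\omega$ and
$\kappa$ our result remains a convergent series, and we have not summed it in
closed form. In the wings it reduces to the rational asymptotic expansion
(\ref{allorders}), which shows that the violation of one-parameter scaling decays
as $E^{-2}$. At weak forward scattering it reduces to the elementary formulas
(\ref{chiral}), (\ref{IPR}) and (\ref{dist}), which describe states whose peak
and tails have parametrically different lengths.

\end{document}
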